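\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Strong inviscid limit in the Yudovich class by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constantin, Drivas and Elgindi proved that, for bounded initial vorticity and forcing on $\T$, the Navier--Stokes vorticity converges to the Euler vorticity in $L^\infty(0,T;L^p)$ for every finite $p$. We show that this follows from Yudovich's uniqueness estimate and the parallelogram law. The idea is to reverse time and start a second viscous flow from the midpoint of the two solutions. The proof is quantitative, and it uses no renormalization, commutator estimate, flow map or propagation of regularity.
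\end{abstract}

\maketitle

\section{Introduction}

On $\T=\mathbb R^2/\mathbb Z^2$ we compare the Euler equations
\begin{equation}\label{eu}
\partial_t\omega+u\cdot\nabla\omega=g,\qquad u=K\omega,\qquad \omega(0)=\omega_0\in L^\infty(\T),
\end{equation}
with the Navier--Stokes equations
\begin{equation}\label{ns}
\partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu+g,\qquad u^\nu=K\omega^\nu,\qquad \omega^\nu(0)=\omega_0^\nu .
\end{equation}
Here $K=\nabla^\perp\Delta^{-1}$ and $g\in L^\infty(0,T;L^\infty(\T))$. Vorticities and forcing, being curls, have mean zero. As in \cite{CDE}, the data satisfy
\begin{equation}\label{data}
\sup_{\nu>0}\|\omega_0^\nu\|_\infty<\infty .
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $(\cdot,\cdot)$ for the $L^2$ inner product, and $\|f\|_{-1}=\|Kf\|_2$ for the $H^{-1}$ norm. A Yudovich solution is a bounded distributional solution of \eqref{eu}. By the equation it is Lipschitz in time with values in $H^{-1}$, so it is defined at every time. We fix $\Omega>0$ with $\|\omega(t)\|_\infty\le\Omega$ on $[0,T]$. The distribution of a function $h$ on $\T$ is the measure $\pi_h$ on $\mathbb R$ given by
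\[
\int_{\mathbb R} f\,d\pi_h=\int_{\T}f(h(x))\,dx,\qquad f\in C(\mathbb R).
\]

Our purpose is to give a short proof of the main theorem of Constantin, Drivas and Elgindi \cite{CDE}.

\begin{thm}\label{main}
Let $T>0$, let $\omega$ be the Yudovich solution of \eqref{eu}, and let $\omega^\nu$ solve \eqref{ns}, with data that satisfy \eqref{data} and converge to $\omega_0$ in $L^2(\T)$. Then, for every $p\in[1,\infty)$,
\begin{equation}\label{conv}
\lim_{\nu\to0}\,\sup_{0\le t\le T}\|\omega^\nu(t)-\omega(t)\|_p=0 .
\end{equation}
Moreover $\pi_{\omega^\nu(t)}\to\pi_{\omega(t)}$ weakly for every $t\in[0,T]$, and $\pi_{\omega(t)}=\pi_{\omega_0}$ if $g=0$.
\end{thm}

\begin{rem}
In \cite{CDE} the limiting distribution is written as $\pi_{\omega_0}$. This has to be read with $g=0$, as the solution $\omega=t\sin(2\pi x_1)$ with $g=\sin(2\pi x_1)$ shows. For $p\le2$, our proof of \eqref{conv} does not use \eqref{data}.
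\end{rem}

Several proofs are known. The original one bounds the gradients of regularized vorticities on short time intervals. Ars\'enio and Houamed \cite{AH}, working in the plane, control high frequencies by Littlewood--Paley estimates. The simplest earlier proof known to us is outlined in \cite[Remark 2]{CDE}, after \cite{E,LMN}. It was carried out, for unbounded vorticity as well, by Nussenzveig Lopes, Seis and Wiedemann \cite{NSW} and by Ciampa, Crippa and Spirito \cite{CCS}. There one extracts a weak limit by compactness and obtains its enstrophy balance from the DiPerna--Lions theory \cite{DL}. Convergence of norms then gives strong convergence at each time, and a second compactness argument makes it uniform in time.

We also compare enstrophies, but we need only the elementary fact that viscosity does not create enstrophy. Suppose that $g=0$ and $\omega_0^\nu=\omega_0$. Then $\omega^\nu(t)$ and $\omega(t)$ lie in the $L^2$ ball of radius $\|\omega_0\|_2$, and they are close in $H^{-1}$. If they were far apart in $L^2$, their midpoint would lie in a definitely smaller ball. Reverse the velocity of the midpoint and run the Navier--Stokes equations for a time $t$. This flow stays in the smaller ball. It also retraces the Euler solution in $H^{-1}$, and so it ends weakly close to $-\omega_0$, which is impossible.

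The argument yields an explicit inequality, Proposition \ref{prop} below, and hence an algebraic rate of the kind found in \cite[Corollary 2]{CDE}, with a different exponent. Throughout, $\alpha=e^{-c\Omega T}$, where $c$ is the absolute constant of Lemma \ref{yud}.

\begin{cor}\label{rate}
Let $g=0$ and $\omega_0^\nu=\omega_0\in L^\infty\cap B^\sigma_{2,\infty}$ with $\sigma>0$. For $2\le p<\infty$ and $\nu\le1$,
\[
\sup_{0\le t\le T}\|\omega^\nu(t)-\omega(t)\|_p\lesssim \nu^{\frac{\sigma\alpha^2}{2p(1+\sigma)}} .
\]
\end{cor}

\section{Proof}

We take two textbook facts for granted. The first is the Calder\'on--Zygmund inequality
\begin{equation}\label{cz}
\|\nabla Kf\|_r\le C_0\,r\,\|f\|_r,\qquad 2\le r<\infty
\end{equation}
(\cite[Chapter II]{S}, and \cite[Chapter VII]{SW} for the passage to the torus). The second is the solvability of the Navier--Stokes equations at fixed $\nu>0$ \cite{CF,MB}. Every datum $\theta(0)\in L^2$ generates a unique solution $\theta\in C([0,T];L^2)\cap L^2(0,T;H^1)$ of \eqref{ns}, and it obeys
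\begin{align}
\|\theta(t)\|_2^2&\le\|\theta(0)\|_2^2+2\int_0^t(g,\theta)\,ds,\label{ens}\\
\|\theta(t)\|_r&\le\|\theta(0)\|_r+\int_0^t\|g\|_r\,ds,\qquad r=2,\infty .\label{max}
\end{align}

We begin with Yudovich's uniqueness estimate \cite{Y}, with a viscous term added as in Chemin \cite{Ch}. The proof is the classical one, and we give it in full.

\begin{lemma}\label{yud}
Let $0<\nu\le1$ and $\tau\le T$. On $[0,\tau]$, let $\omega$ be a Yudovich solution with $\|\omega(s)\|_\infty\le\Omega$, and let $\theta$ be a Navier--Stokes solution with viscosity $\nu$, the same forcing, and $\|\theta(s)\|_2\le R$. Then
\[
\sup_{0\le s\le\tau}\|\theta(s)-\omega(s)\|_{-1}\le C\big(\|\theta(0)-\omega(0)\|_{-1}+\sqrt\nu\,\big)^{\alpha},\qquad \alpha=e^{-c\Omega T},
\]
where $c$ is an absolute constant and $C$ depends only on $\Omega$ and $R$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{yud}]
The field $v=K(\theta-\omega)$ satisfies
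\[
\partial_sv+K\theta\cdot\nabla v+v\cdot\nabla u+\nabla P=\nu\Delta(u+v),
\]
with every term in $L^2((0,\tau)\times\T)$. We multiply by $v$ and use $-\nabla(u+v):\nabla v\le\frac14|\nabla u|^2$, followed by H\"older's inequality. For almost every $s$ and all $q\ge1$, this gives
\[
\frac{d}{ds}\|v\|_2^2\le\frac\nu2\|\nabla u\|_2^2+2\int_{\T}|\nabla u||v|^2dx
\le\nu\Omega^2+2\|\nabla u\|_{2q}\|v\|_4^{2/q}\|v\|_2^{2-2/q}.
\]
Since $\|\nabla v\|_2\le R+\Omega$, the Sobolev inequality provides $A=A(\Omega,R)$ with $\|v\|_4^2+\Omega\le A/e$. Thus $y=(\|v\|_2^2+\nu\Omega)/A$ takes values in $(0,1/e]$, and by \eqref{cz},
\[
y'\le\Omega y+4C_0\Omega\,q\,y^{1-1/q}.
\]
The choice $q=\log(1/y)$ gives $y'\le c\,\Omega\,y\log(1/y)$ with $c=1+4eC_0$. Hence $e^{c\Omega s}\log(1/y(s))$ is nondecreasing, so $y(s)\le y(0)^\alpha$. The claim follows.
\end{proof}

Let $P_N$ be the projection onto the Fourier modes $e^{2\pi ik\cdot x}$ with $2\pi|k|\le N$. The theorem will be a consequence of the next inequality.

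\begin{prop}\label{prop}
Suppose that $\ve:=\|\omega_0^\nu-\omega_0\|_2+\sqrt\nu\le1$. Then, for every $N\ge1$,
\[
\sup_{0\le t\le T}\|\omega^\nu(t)-\omega(t)\|_2^2\le CE,\qquad
E:=N\ve^{\alpha^2}+\|\omega_0-P_N\omega_0\|_2+\int_0^T\|g-P_Ng\|_2\,ds,
\]
where $C$ depends only on $T$, $\Omega$ and $\|g\|_{L^\infty(0,T;L^\infty)}$.
\end{prop}

By dominated convergence, $E\to0$ if first $\ve\to0$ and then $N\to\infty$.

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{max}, every vorticity that appears below has $L^2$ norm at most $C$. For mean-zero $f,h\in L^2$, splitting $f=P_Nf+(f-P_Nf)$ gives
\begin{equation}\label{pair}
|(f,h)|\le N\|f\|_2\|h\|_{-1}+\|f-P_Nf\|_2\|h\|_2 .
\end{equation}
Fix $t\in[0,T]$ and put
\[
Z=\|\omega_0\|_2^2+2\int_0^t(g,\omega)\,ds,\qquad m=\frac{\omega^\nu(t)+\omega(t)}2 .
\]

\medskip
\noindent\textbf{Step 1: Upper bounds at the endpoints.}
By Lemma \ref{yud},
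\begin{equation}\label{weak}
\sup_{0\le s\le T}\|\omega^\nu(s)-\omega(s)\|_{-1}\le C\ve^\alpha .
\end{equation}
Since $\ve\le\ve^\alpha\le\ve^{\alpha^2}$, the inequalities \eqref{ens} and \eqref{pair} yield
\begin{equation}\label{up1}
\|\omega^\nu(t)\|_2^2\le Z+\big(\|\omega_0^\nu\|_2^2-\|\omega_0\|_2^2\big)+2\int_0^t(g,\omega^\nu-\omega)\,ds\le Z+CE .
\end{equation}
In particular, \eqref{weak} and \eqref{up1} hold for the viscous solutions with datum $\omega_0$. At time $t$ these are bounded in $L^2$ and converge to $\omega(t)$ in $H^{-1}$, hence weakly in $L^2$. Sending their viscosity to zero and then $N$ to infinity, we obtain
\begin{equation}\label{up2}
\|\omega(t)\|_2^2\le Z .
\end{equation}

\medskip
\noindent\textbf{Step 2: Lower bound at the midpoint.}
The function $\tilde\omega(s)=-\omega(t-s)$ is a Yudovich solution on $[0,t]$ with forcing $\tilde g(s)=g(t-s)$. Let $\theta$ be the Navier--Stokes solution with viscosity $\nu$, forcing $\tilde g$ and datum $\theta(0)=-m$, and set $h=\theta-\tilde\omega$. Then $h(0)=\frac12(\omega(t)-\omega^\nu(t))$, so Lemma \ref{yud} and \eqref{weak} give
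\[
\sup_{0\le s\le t}\|h(s)\|_{-1}\le C(\ve^\alpha+\sqrt\nu\,)^\alpha\le C\ve^{\alpha^2}.
\]
We apply \eqref{ens} to $\theta=\tilde\omega+h$, note that $\theta(t)=h(t)-\omega_0$, and use \eqref{pair}:
\begin{equation}\label{low}
\begin{aligned}
\|m\|_2^2&\ge\|\theta(t)\|_2^2-2\int_0^t(\tilde g,\theta)\,ds\\
&=Z+\|h(t)\|_2^2-2(\omega_0,h(t))-2\int_0^t(\tilde g,h)\,ds\;\ge\;Z-CE .
\end{aligned}
\end{equation}

\medskip
The parallelogram law and \eqref{up1}, \eqref{up2}, \eqref{low} now give
\[
\|\omega^\nu(t)-\omega(t)\|_2^2=2\|\omega^\nu(t)\|_2^2+2\|\omega(t)\|_2^2-4\|m\|_2^2\le CE,
\]
and neither $C$ nor $E$ depends on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Letting $\nu\to0$ and then $N\to\infty$ in Proposition \ref{prop} proves \eqref{conv} for $p=2$, and therefore for $p\le2$. By \eqref{data} and \eqref{max}, the functions $\omega^\nu$ and $\omega$ all take values in one interval $[-M,M]$. The case $p>2$ follows from
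\begin{equation}\label{interp}
\|\omega^\nu(t)-\omega(t)\|_p^p\le(2M)^{p-2}\|\omega^\nu(t)-\omega(t)\|_2^2 .
\end{equation}
Next, \eqref{conv} implies $\int f(\omega^\nu(t))\,dx\to\int f(\omega(t))\,dx$ for $f\in C^2(\mathbb R)$. Such functions are dense in $C([-M,M])$, so $\pi_{\omega^\nu(t)}\to\pi_{\omega(t)}$.

Finally, let $g=0$ and let $f\in C^2(\mathbb R)$ be convex. Then
\[
\frac d{dt}\int_{\T} f(\omega^\nu)\,dx=-\nu\int_{\T} f''(\omega^\nu)|\nabla\omega^\nu|^2dx\le0,
\]
and in the limit $\int f(\omega(t))\,dx\le\int f(\omega_0)\,dx$. This holds for every unforced Yudovich solution. Applied to $s\mapsto-\omega(t-s)$ and $y\mapsto f(-y)$, it gives the opposite inequality. Every $C^2$ function is a difference of two convex $C^2$ functions, so $\pi_{\omega(t)}=\pi_{\omega_0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
Here $\ve=\sqrt\nu$ and $\|\omega_0-P_N\omega_0\|_2\lesssim N^{-\sigma}$. Take $N=\ve^{-\alpha^2/(1+\sigma)}$ in Proposition \ref{prop} and use \eqref{interp}.
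\end{proof}

\section{Discussion}

Each earlier proof of Theorem \ref{main} mentioned above relies on some form of Lemma \ref{yud}, either directly or through the uniqueness theorem that identifies the limit. Each then adds an analysis of transport by a non-Lipschitz field. This is a loss-of-regularity estimate in \cite{CDE}, renormalization in \cite{NSW,CCS}, stability of stochastic flows in the second proof of \cite{CCS}, and a bound on the enstrophy flux to high frequencies in \cite{AH}. In the present proof, a second use of Lemma \ref{yud} replaces that analysis.

The separate argument for uniformity in time also disappears. The usual expansion of $\|\omega^\nu(t)-\omega(t)\|_2^2$ tests a weakly small error against $\omega(t)$, and so requires compactness of the Euler path in $L^2$. In \eqref{up1} and \eqref{low} the errors are tested only against the data $\omega_0$ and $g$. This is why the bound is explicit and independent of $t$.

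The individual devices are old. Reversing time to complete a one-sided norm inequality is a standard way to prove continuity in time for smooth Euler solutions \cite[Section 3.2]{MB} and conservation of energy for nonlinear Schr\"odinger equations \cite[Chapter 3]{Ca}. Backward linear viscous problems appear in the duality argument of Crippa and Spirito \cite{CS}. Bounding the norm of a midpoint from below is the usual proof of the Radon--Riesz property of uniformly convex spaces. What we have not found in the literature is Step 2, where the nonlinear viscous flow is restarted from the reversed midpoint.

The method needs weak stability of the reversed Euler solution. It therefore does not recover the results of \cite{NSW,CCS} for $\omega_0\in L^p$ with $p<\infty$.

\begin{thebibliography}{99}

\bibitem{AH} D. Ars\'enio and H. Houamed, \emph{Stability analysis of two-dimensional ideal flows with applications to viscous fluids and plasmas}, arXiv:2305.10148.

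\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, American Mathematical Society, 2003.

\bibitem{Ch} J.-Y. Chemin, \emph{A remark on the inviscid limit for two-dimensional incompressible fluids}, Comm. Partial Differential Equations 21 (1996), 1771--1779.

\bibitem{CCS} G. Ciampa, G. Crippa and S. Spirito, \emph{Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit}, Arch. Ration. Mech. Anal. 240 (2021), 295--326.

\bibitem{CDE} P. Constantin, T. D. Drivas and T. M. Elgindi, \emph{Inviscid limit of vorticity distributions in Yudovich class}, arXiv:1909.04651 (the version quoted here); Comm. Pure Appl. Math. 75 (2022), 60--82.

\bibitem{CF} P. Constantin and C. Foias, \emph{Navier--Stokes Equations}, University of Chicago Press, 1988.

\bibitem{CS} G. Crippa and S. Spirito, \emph{Renormalized solutions of the 2D Euler equations}, Comm. Math. Phys. 339 (2015), 191--198.

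\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{E} G. L. Eyink, \emph{Dissipation in turbulent solutions of 2D Euler equations}, Nonlinearity 14 (2001), 787--802.

\bibitem{LMN} M. C. Lopes Filho, A. L. Mazzucato and H. J. Nussenzveig Lopes, \emph{Weak solutions, renormalized solutions and enstrophy defects in 2D turbulence}, Arch. Ration. Mech. Anal. 179 (2006), 353--387.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{NSW} H. J. Nussenzveig Lopes, C. Seis and E. Wiedemann, \emph{On the vanishing viscosity limit for 2D incompressible flows with unbounded vorticity}, Nonlinearity 34 (2021), 3112--3121.

\bibitem{S} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

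\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
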